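\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fD}{\mathfrak D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\M}[3]{\overline{\mathcal M}_{0,#1}(#2,#3)}
\newcommand{\Q}[3]{\mathcal Q_{0,#1}(#2,#3)}
\newcommand{\virt}[1]{[#1]^{\operatorname{virt}}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
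\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{applem}{Lemma}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}

\title{Enumerativity of relative Gromov--Witten and quasimap invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spaces of genus-zero stable maps and quasimaps to $\PP^N$ relative to a general hypersurface of degree $e$. For $N\geq 37$ and $e\leq N-1$ we prove that, for all degrees and all tangency orders, these spaces are integral of the expected dimension, and their general point is a rational curve with exactly the prescribed tangencies. Consequently the relative invariants count actual curves. The bound on $e$ is sharp. For $e\leq N/2+1$ the result holds in every dimension $N\geq 3$. The key step is to show that the morphism from the space of stable maps to the stack of maps to $[\Aaff^1/\Gm]$ is flat.
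\end{abstract}

\maketitle

\section{Introduction}

\subsection{What do relative invariants count?}
Relative Gromov--Witten theory grew out of a concrete problem: to count the curves in projective space with prescribed tangency to a hypersurface $Y$. For a hyperplane, the problem was solved by Caporaso--Harris in the plane \cite{CH}, and by Vakil for rational curves in any dimension \cite{Vakil}. In genus zero the moduli space is then the closure of the locus of honest tangent curves. It is irreducible, and its boundary has a numerical description.

For $Y$ of higher degree, Gathmann defined the relative space and its virtual class by pulling back from the hyperplane case, and gave a recursion computing the resulting invariants \cite{Ga}. Battistella--Nabijou carried out the corresponding construction for quasimaps, and showed that it produces the relative $I$-function of mirror symmetry \cite{BN}.

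These invariants are computable, but their geometric meaning is unclear. Nothing in the definition prevents the relative space from having components of excess dimension, or components consisting of multiple covers or of curves which fall into $Y$. Such components do occur, and already for plane curves it takes substantial work to remove their contributions \cite{GaConics,CC}. One would like to know for which $Y$ the virtual theory solves the original problem.

\subsection{Results}
We answer this question for a general hypersurface $Y\subseteq\PP^N$ of degree $e$, in every dimension $N\geq 37$. We work over $\CC$ with $N\geq2$, and consider the following condition:
\begin{equation}\label{range}\tag{$*$}
e\leq N-1,\qquad\text{and either}\quad N\geq 37\quad\text{or}\quad e\leq N/2+1.
\end{equation}

\subsubsection{Structure of the relative spaces}
Let $\alpha=(\alpha_1,\ldots,\alpha_n)$ be non-negative tangency orders with $|\alpha|=\sum_i\alpha_i\leq ed$. Whenever quasimaps are mentioned we assume $n\geq2$.

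\begin{customthm}{A}[\textbf{Theorem \ref{structure} and Proposition \ref{sharp}}]\label{thmA}
Assume \eqref{range}. There is a non-empty Zariski open set of hypersurfaces $Y$ of degree $e$ such that, for every $d\geq1$ and every $\alpha$, the spaces
\[
\M{\alpha}{\PP^N|Y}{d}\qquad\text{and}\qquad \Q{\alpha}{\PP^N|Y}{d}
\]
are integral of the expected dimension, and their virtual classes are their fundamental classes. The general point of each is a map from $\PP^1$ which is birational onto its image, has contact order exactly $\alpha_i$ with $Y$ at the $i$th marking, and is transverse to $Y$ elsewhere.

If on the other hand $e\geq N$, then this conclusion fails for every smooth $Y$ and every $d\geq2$, already for $\M{(Nd)}{\PP^N|Y}{d}$.
\end{customthm}

\noindent A single open set serves for all $d$ and $\alpha$. In particular, Gathmann's numerical condition on a stable map (see \S\ref{recollection}) is not only necessary but sufficient for the map to be a limit of honest tangent curves. For $e\leq2$ the logarithmic tangent bundle of $(\PP^N,Y)$ is globally generated, and statements of this kind follow from deformation theory. For $e\geq 3$ that argument is not available.

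\subsubsection{Application 1: enumerativity}
It follows that in this range the recursions of \cite{Ga,BN} compute classical enumerative numbers, with no correction terms.

\begin{customthm}{B}[\textbf{Theorem \ref{enumerative}}]\label{thmB}
Assume \eqref{range} and let $Y$ be general. Let $\Gamma_1,\ldots,\Gamma_n$ be general translates of subvarieties of $\PP^N$, with codimensions summing to the expected dimension. Then the relative Gromov--Witten invariant
\[
\big\langle [\Gamma_1],\ldots,[\Gamma_n]\big\rangle^{\PP^N|Y}_{0,\alpha,d}
\]
and the corresponding quasimap invariant are both equal to the number of $n$-pointed rational curves of degree $d$ whose $i$th marking lies on $\Gamma_i$ and has contact order exactly $\alpha_i$ with $Y$. Each curve counts with multiplicity one.
\end{customthm}

\subsubsection{Application 2: representations of binary forms}
Irreducibility continues to hold when the positions of all the contact points are fixed, however special these positions may be. This can be phrased as a statement about Waring's problem for binary forms.

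\begin{customthm}{C}[\textbf{Theorem \ref{waring}}]\label{thmC}
Assume \eqref{range} and let $F$ be a general form of degree $e$ in $N+1$ variables. For every $d\geq1$ and every non-zero binary form $s$ of degree $ed$, the solutions of
\[
F(u_0,\ldots,u_N)=s
\]
in binary forms $u_i$ of degree $d$ form an integral complete intersection of dimension $(N+1-e)d+N$.
\end{customthm}

\subsection{Plan of the paper}
In \S\ref{section setup} we recall the relative spaces and review earlier work. We express all the relative spaces as base changes of one morphism
\[
\rho\colon \M{n}{\PP^N}{d}\to\fA_n
\]
and its quasimap analogue. The target is the stack of curves equipped with a line bundle and a section, and $\rho$ records the pull-back of the equation of $Y$. For a hyperplane $\rho$ is smooth, which accounts for the good behaviour of that case. In \S\ref{section flat} we prove a substitute in higher degree.

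\begin{customthm}{D}[\textbf{Theorem \ref{flatness}}]\label{thmD}
Assume \eqref{range} and let $Y$ be general. Then $\rho$ is flat for all $d$ and $n$, both for stable maps and for quasimaps.
\end{customthm}

\noindent The proof has two parts. Bend-and-break shows that a first failure of flatness produces a large family of curves of low degree through one point. We then show that a general $Y$ admits no such family. Each curve in the family carries an obstruction, which gives a linear functional on the space of forms of degree $e$. If the family persisted as $Y$ varies, these functionals would span a space of dimension at most $N$. Differentiating along the family, we find that they span a space of dimension at least about $N^2/32$.

In \S\ref{section applications} we deduce Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. Appendix \ref{appendix} contains a lemma on Hilbert functions of rational curves.

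\subsection{Future directions}
Our answer is complete for $N\geq37$ and for $N\leq4$. For $5\leq N\leq36$ the degrees $N/2+1<e\leq N-1$ are not covered. The number $37$ comes from one inequality at the end of \S\ref{subsection no excess}, and we expect that it can be removed.

We treat only genus zero and a smooth divisor, and we do not address the logarithmic wall-crossing formula proposed in \cite{BN}. It is natural to ask for analogues of Theorem \ref{thmA} for logarithmic stable maps to normal crossings pairs, and for the logarithmic quasimaps of Shafi \cite{Shafi}.

\subsection{Table of notation} The following symbols are used throughout.\medskip

\noindent
\begin{tabular}{r p{0.76\linewidth}}
$V$, $S_j$ & the vector space $\CC^{N+1}$, and the space of forms of degree $j$ on $V$\\
$F$, $Y$ & an element of $S_e$, and the hypersurface it defines in $\PP^N=\PP(V)$\\
$r$ & the index $N+1-e$\\
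$P_m$ & the space of binary forms of degree $m$, viewed as polynomials of degree at most $m$ in a variable $t$\\
$\cM$ & either $\M{n}{\PP^N}{d}$ or $\Q{n}{\PP^N}{d}$\\
$\cM_\alpha$ & the corresponding relative space for $(\PP^N,Y)$; see \S\ref{recollection}\\
$\fA_n$, $\fA_\alpha$, $\rho$ & the universal spaces, and the morphism $\cM\to\fA_n$; see \S\ref{subsection universal}\\
$B_d(v)$, $Z_d(F,v)$ & spaces of based maps; see \S\ref{subsection based}\\
$R_j(u)$ & the image of the map $S_j\to P_{jd}$ given by $G\mapsto G(u)$
\end{tabular}

\section{Relative spaces and the universal target}\label{section setup}

\subsection{Relative stable maps and quasimaps}\label{recollection}
Let $\cM$ be the space of $n$-pointed genus-zero stable maps, or stable quasimaps, of degree $d\geq1$ to $\PP^N$. In both cases a point of $\cM$ consists of a prestable curve $(C,x_1,\ldots,x_n)$, a line bundle $L$ of degree $d$, and an element $u\in V\otimes\HH^0(C,L)$. The zeros of $u$ are called \emph{basepoints}. A stable map has none. A quasimap may have finitely many, away from the nodes and markings. The stability condition depends only on the marked curve and the multidegree of $L$. The stack $\cM$ is smooth and proper, of dimension $(N+1)d+N-3+n$.

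For a hyperplane, the relative space is defined as the closure of the \emph{nice locus}. This consists of the maps from $\PP^1$, without basepoints, whose image is not contained in the hyperplane and which meet it to order at least $\alpha_i$ at $x_i$.

Now let $Y=\{F=0\}$ be smooth of degree $e$. It is the preimage of a hyperplane $H$ under the Veronese embedding $\PP^N\hookrightarrow\PP^{N'}$. Write $\cM'$ for the space of stable maps, or quasimaps, of degree $ed$ to $\PP^{N'}$, and $\cM'_\alpha$ for the relative space of $(\PP^{N'},H)$. There is a natural morphism $\iota\colon\cM\to\cM'$. The definitions of \cite{Ga} and \cite{BN} are
\[
\cM_\alpha=\cM\times_{\cM'}\cM'_\alpha,\qquad \virt{\cM_\alpha}=\iota^![\cM'_\alpha].
\]
The expected dimension is $\dim\cM-|\alpha|$.

The points of $\cM_\alpha$ are characterised numerically \cite[Proposition 1.14]{Ga}. If $x_i$ is not on a component along which $F(u)$ vanishes identically, then $F(u)$ must vanish to order at least $\alpha_i$ at $x_i$. If $C_0$ is a one-dimensional connected component of the zero locus of $F(u)$, then $\sum_{x_i\in C_0}\alpha_i$ must not exceed the sum of $e\deg(L|_{C_0})$ and the vanishing orders of $F(u)$ on the adjacent branches.

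\subsection{Rational curves on general hypersurfaces}
The absolute counterpart of our problem concerns the spaces of rational curves \emph{contained} in a general hypersurface. They were shown to be irreducible of the expected dimension by Harris--Roth--Starr for $e<(N+1)/2$ \cite{HRS}, by Beheshti--Kumar for $e$ up to about $2N/3$ \cite{BK}, and by Riedl--Yang for $e\leq N-2$ \cite{RY}. Tseng treated curves of bounded degree when $e=N-1$ \cite{Tseng}. The circle method applies to all smooth hypersurfaces when $N$ is exponentially large in $e$ \cite{BV,BS}. In the relative setting, Chen--Zhu proved the existence of very free maximally tangent curves for general log Fano pairs of this type \cite{CZ}.

We do not use these results, but we borrow ideas from them. The induction of \S\ref{subsection bb} adapts that of \cite{HRS}, and the strategy of bounding the codimension of the locus of bad pointed hypersurfaces is that of \cite{HRS,RY}. Deforming curves together with the hypersurface goes back to Clemens \cite{Clemens}. Our stratification of obstructions by length parallels the use of Dirichlet approximation in \cite{BV,BS}.

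The relative problem has a feature which the absolute problem lacks. One must control the curves through every point of $Y$, and also the maximally tangent curves through every point of the complement of $Y$; see Remark \ref{remark Galois}.

\subsection{The universal target}\label{subsection universal}
Following Abramovich--Cadman--Wise \cite{ACW}, we compare maps to $(\PP^N,Y)$ with maps to $[\Aaff^1/\Gm]$. Fix $d$, and let $\fA_n$ be the stack of tuples
\[
(C,x_1,\ldots,x_n,E,s)
\]
where $(C,x_1,\ldots,x_n)$ is prestable of genus zero, $E$ is a line bundle of degree $ed$ with non-negative degree on each component, and $s\in\HH^0(C,E)$.

We have $\HH^1(C,E)=0$. Hence $\fA_n$ is a vector bundle of rank $ed+1$ over an open substack of the universal Picard stack, which is smooth and irreducible of dimension $n-4$. So $\fA_n$ is smooth and irreducible of dimension $ed+n-3$.

Let $\fA_\alpha^\circ\subseteq\fA_n$ be the locus where $C$ is smooth, $s\neq0$, and $s$ vanishes to order at least $\alpha_i$ at each $x_i$. It is the complement of the zero section in a subbundle of rank $ed+1-|\alpha|$ over the locus of smooth curves. Its closure $\fA_\alpha$ is therefore integral of codimension $|\alpha|$. Define
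\[
\rho\colon\cM\to\fA_n,\qquad (C,x_1,\ldots,x_n,L,u)\mapsto(C,x_1,\ldots,x_n,L^{\otimes e},F(u)).
\]
Note that $\dim\cM-\dim\fA_n=rd+N$, where $r=N+1-e$.

\begin{lem}\label{pullback}
We have $\cM_\alpha=\rho^{-1}(\fA_\alpha)$ as stacks. If $\rho$ is flat, then $\cM_\alpha$ has the expected dimension and $\virt{\cM_\alpha}=[\cM_\alpha]$.
\end{lem}

\begin{proof}
The equation of $H$ defines a morphism $\rho'\colon\cM'\to\fA_n$ with $\rho=\rho'\circ\iota$. This morphism is smooth, since the remaining $N'$ co-ordinates identify $\cM'$ with an open substack of a vector bundle over $\fA_n$. Hence $\rho'^{-1}(\fA_\alpha)$ is reduced and contains the nice locus as a dense open substack. It therefore equals $\cM'_\alpha$, which proves the first claim.

If $\rho$ is flat, then so are both morphisms to $\fA_n$, and so $\cM$ and $\cM'_\alpha$ are Tor-independent over $\cM'$. The intersection defining $\iota^![\cM'_\alpha]$ is then proper, and Serre's Tor formula \cite[\S20.4]{Fulton} identifies it with the fundamental cycle of $\cM_\alpha$.
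\end{proof}

\subsection{Based maps}\label{subsection based}
For $v\in V\setminus\{0\}$ and $d\geq0$, let
\[
B_d(v)=\{u\in V\otimes P_d: u(0)=v\}\cong\Aaff^{(N+1)d}.
\]
We regard $u$ as a tuple of binary forms, so that $u$ has a basepoint at $\infty$ when its coefficient of $t^d$ vanishes. Consider
\[
\Phi\colon B_d(v)\to tP_{ed-1}\cong\Aaff^{ed},\qquad u\mapsto F(u)-F(v),
\]
and set $Z_d(F,v)=\Phi^{-1}(0)$. Every component of $Z_d(F,v)$ has dimension at least $rd$.

If $F(v)=0$, then $Z_d(F,v)$ parametrises curves in $Y$ through $[v]$. If $F(v)\neq0$, it parametrises curves through $[v]$ which meet $Y$ only at $t=\infty$.

\begin{dfn}
We say that $F$ is \emph{flat in degree $d$} if $\dim Z_d(F,v)=rd$ for every $v\in V\setminus\{0\}$.
\end{dfn}

\begin{lem}\label{contraction}
If $\dim Z_d(F,v)=rd$, then every fibre of $\Phi$ is non-empty of dimension $rd$. If moreover $Z_d(F,v)$ is integral, then so is every fibre.
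\end{lem}

\begin{proof}
Grade the co-ordinate ring of $B_d(v)$ by giving weight $j$ to the coefficients of $t^j$. The components $\Phi_1,\ldots,\Phi_{ed}$ of $\Phi$ are homogeneous of positive weight, and by assumption they form a regular sequence. So for any constants $a_j$, the ideal of highest-weight forms of $(\Phi_1-a_1,\ldots,\Phi_{ed}-a_{ed})$ is $(\Phi_1,\ldots,\Phi_{ed})$. Thus the co-ordinate ring of each fibre has a filtration whose associated graded ring is the co-ordinate ring of $Z_d(F,v)$. Both claims follow.
\end{proof}

\begin{lem}\label{trees}
Let $\xi=(C,x_1,\ldots,x_n,L^{\otimes e},s)$ be a point of $\fA_n$. Suppose that $F$ is flat in degree $\deg(L|_{C'})$ for every component $C'$ of $C$. Then:
\begin{enumerate}
\item[(i)] $\dim\rho^{-1}(\xi)\leq rd+N$;
\item[(ii)] if $n\geq 1$ and $p\in\PP^N$, then $\rho^{-1}(\xi)\cap\ev_1^{-1}(p)$ has dimension at most $rd+1$ when $p\in Y$, and at most $rd$ when $p\notin Y$.
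\end{enumerate}
\end{lem}

\begin{proof}
Since $C$ has genus zero, $L$ is determined up to isomorphism by $L^{\otimes e}$. So $\rho^{-1}(\xi)$ is the quotient by $\mu_e$ of an open subscheme of
\[
\{u\in V\otimes\HH^0(C,L):F(u)=s\},
\]
on which $u$ is non-zero at the nodes and markings, and is not identically zero on any component.

Fix a smooth point $x\in C$, a trivialisation of $L$ at $x$, and a non-zero value for $u(x)$. We choose $u$ one component at a time, moving outwards from $x$. On each component $C'$, the value of $u$ is already prescribed, and non-zero, at exactly one point. By Lemma \ref{contraction} the choices on $C'$ form a scheme of dimension at most $r\deg(L|_{C'})$. In total we obtain dimension at most $rd$.

For (i), we may work on the open set where $u(x)\neq0$, and then $u(x)$ ranges over the $N$-dimensional hypersurface $\{F=s(x)\}$. For (ii), take $x=x_1$. Then $u(x)$ lies on the line $p$, and if $p\notin Y$ the equation $F(u(x))=s(x)$ leaves finitely many possibilities.
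\end{proof}

\begin{remark}\label{remark Galois}
Flatness imposes a genuine condition at points off $Y$. Take $F=z_0^e+G(z_1,\ldots,z_N)$ and $v=(1,0,\ldots,0)$. Then $Z_1(F,v)$ is supported on the cone $\{G=0\}\subseteq\Aaff^N$, whose dimension $N-1$ exceeds $r$ as soon as $e\geq3$. In particular Theorem \ref{flatness} does not extend to all smooth hypersurfaces.
\end{remark}

\section{Flatness}\label{section flat}
Throughout this section we assume $e\leq N-1$, that is, $r\geq2$. We will show that a general $F$ is flat in every degree. Degree $0$ is trivial.

\subsection{Lines}
For $v$ on the cone over $Y$, the following count is due to \cite{HRS}.

\begin{lem}\label{lines}
A general $F$ is flat in degree $1$.
\end{lem}

\begin{proof}
We may assume that $Y$ is smooth. Fix $v=(1,0,\ldots,0)$ and write
\[
F=\sum_{j=0}^e z_0^{e-j}G_j(z_1,\ldots,z_N)
\]
with $G_j$ of degree $j$. Write $u=v+tw$ with $w=(w_0,w')$. Recall that containing a given irreducible projective variety of dimension $m$ imposes at least $\binom{m+j}{j}$ conditions on forms of degree $j$.

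Suppose that $G_0=0$. Then $Z_1(F,v)$ is cut out by $G_1(w')=\cdots=G_e(w')=0$. It has dimension $r$ if $G_1,\ldots,G_e$ is a regular sequence. We have $G_1\neq0$ by smoothness. If $j\geq2$ is the first index at which regularity fails, then $G_j$ vanishes on a component of $\{G_1=\cdots=G_{j-1}=0\}\subseteq\PP^{N-1}$, which has dimension $N-j$. As $j\leq N-1$, this imposes at least $\binom Nj\geq N$ conditions. This exceeds $\dim Y$, so for general $F$ it happens at no point of $Y$.

Suppose that $G_0\neq0$. The substitution $z_0\mapsto z_0-G_1/(eG_0)$ removes $G_1$. For fixed $G_0$ and $G_1$ it acts on $(G_2,\ldots,G_e)$ by an affine automorphism. Now $Z_1(F,v)$ is cut out by $w_0=G_2(w')=\cdots=G_e(w')=0$, and has dimension $r$ if $G_2,\ldots,G_e$ is a regular sequence. A first failure at the index $j$ imposes at least $\binom{N+1}{j}\geq N+1$ conditions. So for general $F$ it happens at no point of $\PP^N\setminus Y$.
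\end{proof}

\subsection{Reduction to excess families}\label{subsection bb}
We call $u\in B_d(v)$ \emph{birational} if it has no basepoints and the resulting map $\PP^1\to\PP^N$ is birational onto its image.

\begin{dfn}
An \emph{excess family of degree $d$} for $F$ is an irreducible component $Z$ of some $Z_d(F,v)$ such that:
\begin{enumerate}
\item[(i)] $\dim Z\geq rd+1$;
\item[(ii)] the general $u\in Z$ is birational;
\item[(iii)] the curves parametrised by $Z$ sweep out a subvariety of $\PP^N$ of dimension at least $rd$.
\end{enumerate}
\end{dfn}

\begin{prop}\label{reduction}
Suppose that $F$ is flat in every degree less than $d$, but not in degree $d$. Then $rd\leq N-1$, and $F$ has an excess family of degree $d$.
\end{prop}

\begin{proof}
Choose $v$ with $\dim Z_d(F,v)>rd$, and let $p=[v]$.

\emph{Basepoints and multiple covers.} An element of $Z_d(F,v)$ with basepoints has the form $u=hu'$, where $u'\in B_{d'}(v)$ with $d'<d$, and $h\in P_{d-d'}$ with $h(0)=1$. The equation $h^eF(u')=F(v)$ forces $u'\in Z_{d'}(F,v)$. So such elements form a locus of dimension at most $rd'+(d-d')<rd$.

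An element without basepoints which is not birational is the composite of some $u'\in Z_{d'}(F,v)$ with a map $\PP^1\to\PP^1$ of degree $m=d/d'\geq2$ fixing $0$. If $F(v)=0$, these maps depend on $2m$ parameters, and the factorisation can be changed by the two-dimensional group of automorphisms of $(\PP^1,0)$. If $F(v)\neq0$, then $\infty$ is the only preimage of $Y$. We may then take the map to be a polynomial, so that there are $m$ parameters and a one-dimensional group. In both cases the locus has dimension at most $rd'+2(m-1)\leq rd$.

Hence on any component of $Z_d(F,v)$ of dimension greater than $rd$, the general element is birational.

\emph{Compactification.} If $p\in Y$, set $n=1$ and let $\fD\subseteq\fA_1$ be the zero section $\{s=0\}$, which has dimension $-3$. If $p\notin Y$, set $n=2$ and let $\fD=\fA_{(0,ed)}\subseteq\fA_2$, which has dimension $-1$. In both cases $\fD$ is irreducible and its general curve is smooth. Consider the closed substack
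\[
\cK=\rho^{-1}(\fD)\cap\ev_1^{-1}(p)\subseteq\M{n}{\PP^N}{d}.
\]
Place $x_1$ at $0$ and, if $n=2$, place $x_2$ at $\infty$. The automorphism group of this marked line has dimension $3-n$. It acts with finite stabilisers on the basepoint-free locus of $Z_d(F,v)$, and its orbits are the points of $\cK$ with smooth source. So $\cK$ has an irreducible component $\cK_0$ with
\[
\dim\cK_0\geq rd+n-2.
\]

We claim that every source curve over $\cK_0$ is smooth. First note that if a point of $\cK$ has singular source, then each component has degree less than $d$. Otherwise all but one of the components would be contracted, and by stability one of them would carry two markings. This is impossible if $n=1$. It is also impossible if $n=2$, because $x_2$ maps into $Y$ and $x_1$ does not.

Lemma \ref{trees}(ii) therefore applies over the singular curves. These form a substack of $\fD$ of dimension at most $\dim\fD-1$. So the locus of singular curves in $\cK$ has dimension at most $-4+(rd+1)$ if $n=1$, and at most $-2+rd$ if $n=2$. In both cases the bound is $rd+n-4\leq\dim\cK_0-2$. But the singular curves form a Cartier divisor in $\M{n}{\PP^N}{d}$, so this divisor does not meet $\cK_0$. This proves the claim.

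\emph{Bend-and-break.} Let $Z$ be the component of $Z_d(F,v)$ corresponding to $\cK_0$. It has dimension at least $rd+1$, so its general element is birational. Choose a projective variety $T$ with a finite surjection to $\cK_0$, and let $\mathcal C\to T$ be the pulled-back family of smooth rational curves. We claim that $\mathcal C\to\PP^N$ is generically finite onto its image.

Suppose not. Then through a general point of $\mathcal C$ there is a complete curve which is contracted to a point $q\neq p$, and this curve is not a fibre. After base change to its normalisation, we obtain a $\PP^1$-bundle over a complete curve with disjoint sections $\sigma_p$ and $\sigma_q$, contracted to $p$ and $q$. The pull-back of $\OO(1)$ has degree $d$ on the fibres and degree zero on $\sigma_q$, so it is numerically equivalent to $d\sigma_p$. It also has degree zero on $\sigma_p$, so its square vanishes. The surface therefore maps onto a curve. Its general fibre is the normalisation of this curve, marked at a preimage of $p$. There are finitely many such marked maps, which contradicts the finiteness of $T\to\cK_0$.

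So the curves of $Z$ sweep out a variety of dimension $\dim\cK_0+1\geq rd+n-1$, and $Z$ is an excess family. This variety lies in $Y$ if $n=1$, and in $\PP^N$ if $n=2$. In both cases $rd\leq N-1$.
\end{proof}

\subsection{Obstructions}
Suppose that $Y$ is smooth of degree $e\geq2$, and that $u\in B_d(v)$ has no basepoints. The tangent vectors to $B_d(v)$ have the form $tw$ with $w\in V\otimes P_{d-1}$. The derivative of $\Phi$ sends $tw$ to $tD_{F,u}(w)$, where
\[
D_{F,u}\colon V\otimes P_{d-1}\to P_{ed-1},\qquad w\mapsto\sum_{i=0}^N\frac{\partial F}{\partial z_i}(u)\,w_i.
\]

\begin{dfn}
An \emph{obstruction} at $(F,u)$ is a non-zero functional $\varphi\in P_{ed-1}^*$ with $\varphi\circ D_{F,u}=0$. We say that $\varphi$ has \emph{length at most $\ell$} if it vanishes on $gP_{ed-1-\ell}$ for some non-zero $g\in P_\ell$.
\end{dfn}

Equivalently, $\varphi$ factors through the restriction to a subscheme of $\PP^1$ of length $\ell$. For $\ell\leq ed-1$, such a functional is specified by a point $[g]\in\PP^\ell$ and a vector in a space of dimension $\ell$. So the functionals of length at most $\ell$ form a subvariety of $\PP(P_{ed-1}^*)$ of dimension at most $2\ell-1$.

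\begin{lem}\label{length}
Every obstruction $\varphi$ has length greater than $d$. In particular, the pairing
\[
P_{(e-1)d}\times P_{d-1}\to\CC,\qquad(a,b)\mapsto\varphi(ab)
\]
has rank $d$.
\end{lem}

\begin{proof}
Let $\Delta\subseteq\PP^1$ be a subscheme of length $d$. Since $Y$ is smooth and $u$ has no basepoints, some linear combination of the forms $(\partial F/\partial z_i)(u)$ is invertible on $\Delta$. Moreover $P_{d-1}$ restricts isomorphically to $\Delta$. So the image of $D_{F,u}$ surjects onto the sections over $\Delta$, and no obstruction factors through them. If the pairing had rank less than $d$, then $\varphi$ would vanish on $bP_{(e-1)d}$ for some non-zero $b\in P_{d-1}$, and would have length at most $d-1$.
\end{proof}

\subsection{A general hypersurface has no excess families}\label{subsection no excess}
We come to the main step.

\begin{prop}\label{no excess}
Suppose that $N\geq37$, $d\geq2$ and $rd\leq N-1$. Then a general $F$ has no excess family of degree $d$.
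\end{prop}

The hypotheses imply that $d\leq(N-1)/2$ and $e\geq(N+3)/2$. We set
\[
k=\left\lfloor\frac{N-5}{4}\right\rfloor,\qquad\ell=kd+1.
\]
Then $k\leq e-2$, so that $\ell\leq ed-1$. Moreover
\begin{equation}\label{ell}
2\ell\leq(d-1)(N-d-1).
\end{equation}
Indeed, $(d-1)(N-d-1)-d(N-5)/2-2$ is a concave function of $d$ which vanishes at $d=2$ and equals $(N-5)/2$ at $d=(N-1)/2$.

Suppose that the proposition is false. The pairs $(F,[v])$ which admit an excess family form a constructible subset of $S_e\times\PP^N$, and by assumption this subset dominates $S_e$. It is invariant under $\operatorname{GL}(V)$. So for a fixed $v$, the forms $F$ admitting an excess family at $v$ have codimension at most $N$ in $S_e$, and this remains true if we require $Y$ to be smooth.

Spreading out an excess family from the generic point of a component of this locus, and shrinking, we obtain smooth irreducible locally closed subvarieties
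\[
\cB\subseteq S_e,\qquad\cW\subseteq\cB\times B_d(v)
\]
with the following properties:
\begin{itemize}
\item $\codim\cB\leq N$, and every $F\in\cB$ defines a smooth hypersurface;
\item $\cW\to\cB$ is smooth and surjective, and each component of each fibre is a dense open subset of an excess family;
\item for $(F,u)\in\cW$ the element $u$ is birational, and both the rank of $D_{F,u}$ and the dimension of the linear span of the curve $u$ are constant.
\end{itemize}
Since $\dim\cW\geq\dim S_e-N+rd+1$, the codimension of $\cW$ in $S_e\times B_d(v)$ satisfies
\begin{equation}\label{budget}
\codim\cW\leq ed+N-1.
\end{equation}
Write $d-c$ for the dimension of the linear span in $\PP^N$ of the curves in $\cW$. The elements of $B_d(v)$ whose span has this dimension correspond to $N\times d$ matrices of rank $d-c$, so they form a locus of codimension $c(N-d+c)$.

\begin{lem}\label{span}
We have $c\leq1$.
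\end{lem}

\begin{proof}
For fixed $u$, the equation $F(u)=F(v)$ imposes at least $\dim R_e(u)-1$ linear conditions on $F$. By Lemma \ref{hilbert}(i) this number is at least $ed-c(c+1)/2$. Using \eqref{budget} and $N-d\geq(N+1)/2$, we obtain
\[
N-1\geq c(N-d+c)-\frac{c(c+1)}2\geq\frac{c(N+c)}2.
\]
For $c\geq2$ the right-hand side is at least $N+2$.
\end{proof}

\begin{lem}\label{long}
At a general point of $\cW$, every obstruction has length greater than $\ell$.
\end{lem}

\begin{proof}
Fix a birational $u\in B_d(v)$ whose span has dimension $d-c$, and a functional $\varphi$ of length greater than $d$. We count the linear conditions on $F$ given by
\[
F(u)=F(v)\qquad\text{and}\qquad\varphi\circ D_{F,u}=0.
\]
As $c\leq1$, the first equation gives at least $ed-c$ conditions.

Let $y_1,\ldots,y_{N-d+c}$ be a basis of the linear forms vanishing on the curve. Every form $F=\sum_iy_iA_i$ with $A_i\in S_{e-1}$ satisfies the first equation, and for such a form
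\[
\varphi\big(D_{F,u}(w)\big)=\sum_i\varphi\big(A_i(u)\,y_i(w)\big).
\]
Here the $y_i(w)$ range independently over $P_{d-1}$, and the $A_i(u)$ range independently over $R_{e-1}(u)$. By Lemma \ref{hilbert}(i), the latter space has codimension at most $c$ in $P_{(e-1)d}$. The pairing of Lemma \ref{length} has rank $d$, because $\varphi$ has length greater than $d$. So its restriction to $R_{e-1}(u)\times P_{d-1}$ has rank at least $d-c$. The second equation therefore gives at least $(N-d+c)(d-c)$ further conditions.

Now let $u$ and $[\varphi]$ vary, with $\varphi$ of length greater than $d$ and at most $\ell$. By Lemma \ref{length}, this accounts for all points of $\cW$ having an obstruction of length at most $\ell$. These points therefore lie in a subset of $S_e\times B_d(v)$ of codimension at least
\[
c(N-d+c)+(ed-c)+(N-d+c)(d-c)-(2\ell-1)\ \geq\ ed+d(N-d)-2\ell+1.
\]
By \eqref{ell} the right-hand side is at least $ed+N$. By \eqref{budget} this subset is not dense in $\cW$.
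\end{proof}

\begin{proof}[Proof of Proposition \ref{no excess}]
Let $(F,u)$ be a general point of $\cW$, and let $Z$ be the component through $u$ of the fibre of $\cW$ over $F$. Since $\dim Z>rd$, the map $D_{F,u}$ is not surjective. Choose an obstruction $\varphi$. As the rank of $D_{F,u'}$ is constant for $u'\in Z$, we can extend $\varphi$ to a regular family of obstructions $\varphi_{u'}$ for $u'$ near $u$. Define a linear map
\[
\mu\colon S_e\to\OO_{Z,u},\qquad\mu(G)(u')=\varphi_{u'}\left(\frac{G(u')-G(v)}{t}\right).
\]
We bound its rank from above and from below.

\emph{Upper bound.} Let $G\in T_F\cB$ and $u'\in Z$. Since $\cW\to\cB$ is smooth, $G$ lifts to a tangent vector $(G,tw)$ to $\cW$ at $(F,u')$. Differentiating the equation $F(u')=F(v)$ gives
\[
G(u')-G(v)+tD_{F,u'}(w)=0.
\]
Hence $\mu(G)(u')=0$. As $Z$ is reduced, $\mu$ vanishes on $T_F\cB$, and so
\begin{equation}\label{upper}
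\rk\mu\leq N.
\end{equation}

\emph{Lower bound.} Let $\mathfrak m\subseteq\OO_{Z,u}$ be the maximal ideal. We will show that for each $0\leq j\leq k$, the image of $\mu(S_e)\cap\mathfrak m^j$ in $\mathfrak m^j/\mathfrak m^{j+1}$ has dimension at least $j+1$. By Lemmas \ref{span} and \ref{hilbert}(ii), there is a non-zero $\kappa\in P_2$ such that
\[
\kappa P_{id-2}\subseteq R_i(u)\qquad\text{for all }i\geq2.
\]

First take $j=0$. By Lemma \ref{length} there is some $b\in P_{ed-3}$ with $\varphi(\kappa b)\neq0$. Choose $G$ with $G(u)=t\kappa b$. Then $G(v)=0$ and $\mu(G)(u)=\varphi(\kappa b)\neq0$.

For $j\geq1$ we use the fact that the family sweeps out a large variety. Let $\Lambda\subseteq V$ be the linear span of the values of $u$, so that $\dim\Lambda\leq d+1$. The map
\[
Z\times\Aaff^1\times\Gm\to V,\qquad(u',t,\lambda)\mapsto\lambda u'(t)
\]
has image of dimension at least $rd+1\geq d+3$. As $u$ is general in $Z$, the derivative at $(u,t,1)$ has rank at least $d+3$ for general $t$. The derivatives in $t$ and $\lambda$ lie in $\Lambda$. So the evaluation map $T_uZ\to V/\Lambda$ at $t$ has rank at least $2$.

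We can therefore find a plane $\Pi\subseteq T_uZ\subseteq V\otimes tP_{d-1}$, with basis $\xi_1,\xi_2$, and linear forms $y_1,y_2$ vanishing on $\Lambda$, such that the $2\times2$ matrix of polynomials
\begin{equation}\label{matrix}
\big(y_a(\xi_b)\big)_{a,b=1,2}
\end{equation}
is invertible over $\CC(t)$.

Consider the forms $G=y_1^ay_2^{j-a}A$, where $0\leq a\leq j$ and $A\in S_{e-j}$. They vanish at $v$, because $v\in\Lambda$. Since $y_1(u)=y_2(u)=0$, we have $\mu(G)\in\mathfrak m^j$. The leading term of $\mu(G)$, restricted to $\Pi$, is the form of degree $j$ given by
\begin{equation}\label{leading}
\xi\mapsto\varphi\left(\frac{A(u)\,y_1(\xi)^a\,y_2(\xi)^{j-a}}{t}\right).
\end{equation}
We claim that the forms \eqref{leading} span the space $\Sym^j\Pi^*$, which has dimension $j+1$.

If not, they are all annihilated by some non-zero $\omega\in\Sym^j\Pi$. The expression $y_1(\xi)^ay_2(\xi)^{j-a}$ is a form of degree $j$ in $\xi$ with values in $tP_{jd-1}$. Write $tg_a$ for its pairing with $\omega$, so that $g_a\in P_{jd-1}$. The $j$th symmetric power of \eqref{matrix} is invertible over $\CC(t)$, so some $g_a$ is non-zero. By the choice of $\omega$, the functional $\varphi$ vanishes on $g_aR_{e-j}(u)$. As $e-j\geq2$, it vanishes on
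\[
g_a\kappa\,P_{(e-j)d-2}.
\]
So $\varphi$ has length at most $jd+1\leq\ell$. This contradicts Lemma \ref{long}, and proves the claim.

Summing over $j$ and using \eqref{upper}, we find
\[
\frac{(k+1)(k+2)}{2}\leq\rk\mu\leq N\leq4k+8.
\]
This forces $k\leq7$. But $N\geq37$ gives $k\geq8$, a contradiction.
\end{proof}

\subsection{The flatness theorem}

\begin{thm}\label{flatness}
Assume \eqref{range}. There is a non-empty Zariski open subset of $S_e$ whose members are flat in every degree. For such $F$, the morphism $\rho\colon\cM\to\fA_n$ is flat for all $d$ and $n$, both for stable maps and for quasimaps.
\end{thm}

\begin{proof}
We require that $Y$ is smooth, that $F$ is flat in degree $1$, and that $F$ has no excess family of degree $d$ for $2\leq d\leq(N-1)/r$. If $e\leq N/2+1$ then $2r\geq N$, and the last requirement is empty. By Lemma \ref{lines} and Proposition \ref{no excess}, these finitely many requirements hold on a non-empty open set.

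By Proposition \ref{reduction} and induction, such an $F$ is flat in every degree. By Lemma \ref{trees}(i), all fibres of $\rho$ then have dimension at most $\dim\cM-\dim\fA_n$. Since source and target are smooth, $\rho$ is flat.
\end{proof}

\section{Irreducibility and enumerativity}\label{section applications}
Until \S\ref{subsection sharp} we assume \eqref{range}, and fix $F$ in the open set constructed in the proof of Theorem \ref{flatness}.

\subsection{Representations of binary forms}
Let $X=\{F=1\}\subseteq V$. This is a smooth irreducible variety of dimension $N$.

\begin{lem}\label{integral cone}
Let $d\geq1$. For general $v\in X$, the scheme $Z_d(F,v)$ is integral.
\end{lem}

\begin{proof}
Let $T$ be the scheme of those $u\in V\otimes P_d$ for which $F(u)=1$ as a polynomial and the coefficient of $t^d$ is non-zero. Such $u$ have no basepoints. The partial derivatives of $F$ therefore define a vector bundle on $\PP^1$,
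\[
K_u=\ker\big(V\otimes\OO(d)\twoheadrightarrow\OO(ed)\big).
\]
We have $T_uT=\HH^0(K_u)$ and $T_{u(0)}X=K_u|_0$, and the cokernel of $D_{F,u}$ is $\HH^1(K_u(-1))$.

Let $T'\subseteq T$ be an irreducible subvariety which dominates $X$ under $u\mapsto u(0)$. By generic smoothness, $\HH^0(K_u)\to K_u|_0$ is surjective for general $u\in T'$. Then $K_u$ is globally generated. So the closed subset of $T$ where $K_u$ is not globally generated does not dominate $X$.

It follows that for general $v\in X$, the scheme $Z_d(F,v)$ is smooth wherever the coefficient of $t^d$ is non-zero. The remaining locus is $Z_{d-1}(F,v)$, which has codimension $r\geq2$. Since $Z_d(F,v)$ is a complete intersection, it is normal by Serre's criterion. It is connected, because rescaling $t$ contracts it to the constant map. Hence it is integral.
\end{proof}

\begin{thm}\label{waring}
For every $d\geq1$ and every non-zero $s\in P_{ed}$, the scheme
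\[
W_s=\{u\in V\otimes P_d:F(u)=s\}
\]
is an integral complete intersection of dimension $rd+N$. Its general point has no basepoints and is birational onto its image.
\end{thm}

\begin{proof}
After a change of co-ordinates on $\PP^1$ and a rescaling, we may assume that $s(0)=1$. The fibres of the map $W_s\to X$ given by $u\mapsto u(0)$ are fibres of $\Phi$. By Lemmas \ref{contraction} and \ref{integral cone}, they are all non-empty of dimension $rd$, and the general one is integral. So $W_s$ is a complete intersection of dimension $rd+N$, it is flat over $X$, and it is integral.

Suppose that $u=hu'$ has basepoints, with $u'$ of degree $d'<d$. Then $h^e$ divides $s$, which leaves finitely many choices for $h$ up to scale. So this locus has dimension at most $r(d-1)+N$.

Suppose that $u=u'(g_0,g_1)$ is a multiple cover. Here $g_0,g_1$ are coprime binary forms of degree $m\geq2$, and $u'$ has degree $d'=d/m$. We can choose co-ordinates on the source of $u'$ so that the first one divides $F(u')$. Then $g_0$ divides $s$, which leaves finitely many choices for $g_0$ up to scale. Modulo the substitutions $g_1\mapsto ag_1+bg_0$, there are $m-1$ parameters for $g_1$. The pair $(g_0,g_1)$ determines $F(u')$. So this locus has dimension at most $rd'+N+m-1$, which is less than $rd+N$.
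\end{proof}

\subsection{Structure of the relative spaces}

\begin{thm}\label{structure}
For every $d\geq1$ and every $\alpha$ with $|\alpha|\leq ed$, the stack $\cM_\alpha$ is integral of dimension
\[
(N+1)d+N-3+n-|\alpha|,
\]
and $\virt{\cM_\alpha}=[\cM_\alpha]$. Its general point is a map from $\PP^1$ which is birational onto its image, has contact order exactly $\alpha_i$ with $Y$ at $x_i$, and is transverse to $Y$ elsewhere.
\end{thm}

\begin{proof}
The statements about the dimension and the virtual class follow from Lemma \ref{pullback} and Theorem \ref{flatness}. The morphism $\cM_\alpha\to\fA_\alpha$ is flat, and its target is integral. Its fibre over a point $(\PP^1,x_1,\ldots,x_n,\OO(ed),s)$ of $\fA^\circ_\alpha$ is an open substack of $[W_s/\mu_e]$ which contains the basepoint-free locus. By Theorem \ref{waring} this fibre is non-empty and integral. Hence $\cM_\alpha$ is integral.

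At a general point of $\fA_\alpha$, the section $s$ vanishes to order exactly $\alpha_i$ at $x_i$ and has simple zeros elsewhere. Together with the last sentence of Theorem \ref{waring}, this gives the description of the general point.
\end{proof}

\subsection{Enumerativity}

\begin{thm}\label{enumerative}
Let $\Gamma_1,\ldots,\Gamma_n$ be general translates of subvarieties of $\PP^N$, with $\sum_i\codim\Gamma_i=\dim\cM_\alpha$. Then
\[
\int_{\virt{\cM_\alpha}}\prod_{i=1}^n\ev_i^*[\Gamma_i]
\]
is the number of isomorphism classes of maps $f\colon(\PP^1,x_1,\ldots,x_n)\to\PP^N$ of degree $d$, birational onto their image, such that $f(x_i)\in\Gamma_i$ and $f$ has contact order exactly $\alpha_i$ with $Y$ at $x_i$. These maps are transverse to $Y$ away from the markings.
\end{thm}

\begin{proof}
Let $U\subseteq\cM_\alpha$ be a smooth dense open substack consisting of maps as in Theorem \ref{structure}. Such maps have no non-trivial automorphisms. Apply Kleiman's transversality theorem \cite{Kleiman} to the evaluation morphism to $(\PP^N)^n$. It shows that $\bigcap_i\ev_i^{-1}(\Gamma_i)$ is disjoint from $\cM_\alpha\setminus U$, and is a finite, transverse intersection in $U$. Since $\virt{\cM_\alpha}=[\cM_\alpha]$, the integral counts its points. Every map as in the statement belongs to $\cM_\alpha$, and so is one of these points.
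\end{proof}

\begin{remark}
The integral is the same for all smooth $Y$ of degree $e$, since changing $Y$ amounts to moving $H$ by an automorphism of $\PP^{N'}$. So under \eqref{range} these relative invariants are non-negative integers for every smooth $Y$.
\end{remark}

\subsection{Sharpness}\label{subsection sharp}
Finally we show that the bound $e\leq N-1$ cannot be relaxed.

\begin{prop}\label{sharp}
Let $Y\subseteq\PP^N$ be any smooth hypersurface of degree $e\geq N$, and let $d\geq2$. Then the $d$-fold covers of lines form a locus in $\M{(Nd)}{\PP^N|Y}{d}$ of at least the expected dimension. In particular, this space either has excess dimension or has a component consisting of multiple covers.
\end{prop}

\begin{proof}
The expected dimension is $d+N-2$. The lines through a point $y\in Y$ form a $\PP^{N-1}$. Those on which $F$ vanishes to order at least $N$ at $y$ are cut out by $N-1$ equations, so they exist for every $y$. Hence the pairs consisting of $y$ and such a line form a family of dimension at least $N-1$.

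For each pair, the $d$-fold covers of the line by $\PP^1$, totally ramified at a marked point over $y$, depend on $d-1$ parameters. On such a cover the pull-back of $F$ vanishes to order at least $Nd$ at the marking, or vanishes identically. In either case the cover maps into $\fA_{(Nd)}$, and so lies in the relative space by Lemma \ref{pullback}. We obtain a locus of dimension at least $(N-1)+(d-1)$.
\end{proof}

\appendix

\section{Hilbert functions of rational curves}\label{appendix}

We record the two facts about the spaces $R_j(u)$ which were used in \S\ref{subsection no excess}. The first is a weak form of Castelnuovo's bound.

\begin{applem}\label{hilbert}
Let $u\in V\otimes P_d$ be birational, and suppose that its image spans a linear subspace of $\PP^N$ of dimension $d-c$.
\begin{enumerate}
\item[(i)] For every $j$, the codimension of $R_j(u)$ in $P_{jd}$ is at most $c(c+1)/2$.
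\item[(ii)] If $c\leq1$, there is a non-zero $\kappa\in P_2$ such that $\kappa P_{jd-2}\subseteq R_j(u)$ for all $j\geq2$.
\end{enumerate}
\end{applem}

\begin{proof}
Choose a linear form $h$ such that $h(u)$ has $d$ distinct zeros with distinct images. Let $\gamma_i$ be the number of conditions which these $d$ points impose on forms of degree $i$. Restricting to the points gives
\[
\dim R_i(u)-\dim R_{i-1}(u)\geq\gamma_i.
\]
A linear form vanishing at all the points pulls back to a multiple of $h(u)$, so $\gamma_1=d-c$. The Hilbert function of a finite set increases strictly until it reaches the cardinality of the set. Hence $\gamma_i\geq\min(d,\,d-c+i-1)$. Summing over $1\leq i\leq j$ gives (i).

Let $C\subseteq\PP^N$ be the image of $u$. For large $j$, the codimension of $R_j(u)$ in $P_{jd}$ is the arithmetic genus of $C$. So if $c\leq1$, then by (i) the curve $C$ is smooth or has a single node or cusp. In the singular case let $\kappa$ be the equation of the conductor, and otherwise let $\kappa$ be any non-zero quadratic form. Then $\kappa P_{jd-2}\subseteq\HH^0(C,\OO_C(j))$.

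By the theorem of Gruson--Lazarsfeld--Peskine \cite[Theorem 1.1]{GLP}, an integral curve of degree $d$ spanning $\PP^m$ is $(d-m+2)$-regular. Hence $S_j\to\HH^0(C,\OO_C(j))$ is surjective for $j\geq c+1$. This proves (ii).
\end{proof}

\begin{thebibliography}{ACW17}

\bibitem[ACW17]{ACW} D.~Abramovich, C.~Cadman and J.~Wise. Relative and orbifold Gromov--Witten invariants. \emph{Algebr. Geom.} 4 (2017).

\bibitem[BK13]{BK} R.~Beheshti and N.~Mohan Kumar. Spaces of rational curves on complete intersections. \emph{Compos. Math.} 149 (2013).

\bibitem[BN21]{BN} L.~Battistella and N.~Nabijou. Relative quasimaps and mirror formulae. \emph{Int. Math. Res. Not. IMRN} (2021).

\bibitem[BS23]{BS} T.~Browning and W.~Sawin. Free rational curves on low degree hypersurfaces and the circle method. \emph{Algebra Number Theory} 17 (2023).

\bibitem[BV17]{BV} T.~Browning and P.~Vishe. Rational curves on smooth hypersurfaces of low degree. \emph{Algebra Number Theory} 11 (2017).

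\bibitem[CC08]{CC} C.~Cadman and L.~Chen. Enumeration of rational plane curves tangent to a smooth cubic. \emph{Adv. Math.} 219 (2008).

\bibitem[CH98]{CH} L.~Caporaso and J.~Harris. Counting plane curves of any genus. \emph{Invent. Math.} 131 (1998).

\bibitem[Cle86]{Clemens} H.~Clemens. Curves on generic hypersurfaces. \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986).

\bibitem[CZ14]{CZ} Q.~Chen and Y.~Zhu. Very free curves on Fano complete intersections. \emph{Algebr. Geom.} 1 (2014).

\bibitem[Ful98]{Fulton} W.~Fulton. \emph{Intersection theory}. Second edition, Springer, 1998.

\bibitem[Gat02]{Ga} A.~Gathmann. Absolute and relative Gromov--Witten invariants of very ample hypersurfaces. \emph{Duke Math. J.} 115 (2002).

\bibitem[Gat05]{GaConics} A.~Gathmann. The number of plane conics that are five-fold tangent to a given curve. \emph{Compos. Math.} 141 (2005).

\bibitem[GLP83]{GLP} L.~Gruson, R.~Lazarsfeld and C.~Peskine. On a theorem of Castelnuovo, and the equations defining space curves. \emph{Invent. Math.} 72 (1983).

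\bibitem[HRS04]{HRS} J.~Harris, M.~Roth and J.~Starr. Rational curves on hypersurfaces of low degree. \emph{J. Reine Angew. Math.} 571 (2004).

\bibitem[Kle74]{Kleiman} S.~Kleiman. The transversality of a general translate. \emph{Compositio Math.} 28 (1974).

\bibitem[RY19]{RY} E.~Riedl and D.~Yang. Kontsevich spaces of rational curves on Fano hypersurfaces. \emph{J. Reine Angew. Math.} 748 (2019).

\bibitem[Sha23]{Shafi} Q.~Shafi. Logarithmic quasimaps. arXiv:2301.01196.

\bibitem[Tse17]{Tseng} D.~Tseng. A note on rational curves on general Fano hypersurfaces. Preprint, 2017.

\bibitem[Vak00]{Vakil} R.~Vakil. The enumerative geometry of rational and elliptic curves in projective space. \emph{J. Reine Angew. Math.} 529 (2000).

\end{thebibliography}

\end{document}
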